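\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Lagrange's theorem for bracket quadratics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta>0$ be any real number other than an integer. We prove that every sufficiently large integer is a sum of at most four numbers of the form $n\lfloor\beta n\rfloor$. The number four is best possible. Indeed, if $\beta=\sqrt k$ with $k$ prime, then the least admissible number of summands is four when $k\equiv1\pmod 8$, and three otherwise. The case $k=2$ determines the optimal number of summands in Neale's version of Waring's problem.
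\end{abstract}

\maketitle

\section{Introduction}

Lagrange proved that every positive integer is a sum of four squares, and Legendre and Gauss determined when three suffice. Waring's problem asks for analogues with higher powers, and it has since been studied for many sequences defined using the floor function (see \cite{Mad} for fractional powers and pseudo-polynomials).

Neale \cite{Neale} posed the problem for \emph{bracket quadratics}. For $\beta>0$, let $G(\beta)$ be the least $s$ such that
\begin{equation}\label{waring}
N=n_1\lfloor\beta n_1\rfloor+\dots+n_s\lfloor\beta n_s\rfloor
\end{equation}
is soluble in integers $n_i\geq0$ for every sufficiently large integer $N$. Using the circle method together with equidistribution on the Heisenberg nilmanifold, she proved that $G(\sqrt2)$ is finite, and found an asymptotic formula for the number of solutions when $s$ is large. Wooley later lowered the required number of variables substantially by means of a version of Hua's lemma. We rely here on the account of these two works in \cite[\S1]{Younis}, where exponential sum estimates for further values of $\beta$ may also be found.

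Arguments which bound the minor arcs in absolute value cannot be expected to work with fewer than five variables. When $s=4$ the expected number of solutions has order $N$, which is also the size of the error term given by square-root cancellation. Our main result passes this barrier, and needs no Diophantine hypothesis.

\begin{theorem}\label{four}
If $\beta>0$ is not an integer, then $G(\beta)\leq4$.
\end{theorem}

For an integer $\beta\geq2$ every summand is a multiple of $\beta$, so these values must be excluded. Our second theorem shows that four cannot be replaced by three in general, and that three is nevertheless the answer in Neale's original problem.

\begin{theorem}\label{three}
Let $k$ be a prime. Then
\[
G(\sqrt k)=\begin{cases}4&\text{if }k\equiv1\pmod 8,\\ 3&\text{otherwise.}\end{cases}
\]
\end{theorem}

For example, $G(\sqrt2)=3$ and $G(\sqrt{17})=4$. The thresholds for $N$ are ineffective, because Siegel's theorem is used. We do not obtain asymptotic formulae, and we do not decide whether three summands suffice when $\beta^2$ is irrational.

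\subsection{Gram matrices}
To solve \eqref{waring} it is enough to find $\mathbf n,\mathbf m\in\Z^s$ such that, with $\mathbf u=\beta\mathbf n-\mathbf m$,
\begin{equation}\label{goal}
\mathbf n\cdot\mathbf m=N,\qquad |u_i|<1,\qquad n_iu_i>0\qquad(1\leq i\leq s).
\end{equation}
Indeed, after changing the sign of some pairs $(n_i,m_i)$ we have $n_i>0$ and $m_i=\lfloor\beta n_i\rfloor$.

The length of $\mathbf u$, and the angle it makes with $\mathbf n$, depend only on the Gram matrix of $\mathbf n$ and $\mathbf m$. We therefore choose this matrix first, so that $\mathbf u$ is short and almost parallel to $\mathbf n$. Any pair of vectors realising it will satisfy \eqref{goal}, unless $\mathbf n$ has a small coordinate. Deleting such a coordinate leaves a representation of a binary form by three squares, and these are too scarce to account for all the pairs. This argument fails if $\beta$ is very close, in terms of $N$, to a rational of small denominator. There we use Cauchy's method for polygonal numbers instead.

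\subsection{Square roots of rationals}
The argument also fails if $\beta^2\in\Q$, since we then have too little control over $|\mathbf u|$. In this case we use the identity
\begin{equation}\label{identity}
(m+\beta n)^2=(m^2+\beta^2n^2)+2\beta\,nm,
\end{equation}
which recovers $nm$ from a square in $\Q(\beta)$. For $\beta=\sqrt2$, its relevance to bracket quadratics is an observation attributed to Ruzsa (see \cite{Hal} and \cite[\S1]{Younis}). It turns \eqref{waring} into a question about sums of squares in a real quadratic field, with conditions at both real places. This is the setting of Hilbert's eleventh problem \cite{Cog,BH}, and we treat it using Duke's equidistribution theorem over number fields. The exception in Theorem \ref{three} arises when $2$ splits in the field, so that the classical obstruction to sums of three squares survives (compare \cite{Tsu} for $\Q(\sqrt{17})$).

\subsection*{Notation}
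The symbols $O$, $\ll$ and $\asymp$ have their usual meanings. Implied constants may depend on $\beta$ and on an arbitrarily small $\varepsilon>0$. The integer $N$ is always large in terms of $\beta$. We write $|\mathbf x|$ for Euclidean length, and $Q(\mathbf x)=x_1^2+x_2^2+x_3^2$ over any ring. In a real quadratic field $K\subset\R$ with ring of integers $\OO$, the conjugate of $\nu$ is $\nu'$, and $\Nm\nu=\nu\nu'$. We put $K_p=K\otimes\Q_p$ and $\OO_p=\OO\otimes\Z_p$. A vector in $\OO_p^3$ is \emph{primitive} if its coordinates generate the unit ideal.

\subsection{Organisation}
Section \ref{background} collects the results that we quote. Sections \ref{close} and \ref{far} prove Theorem \ref{four} unless $\beta$ is an irrational square root of a rational. Section \ref{equid} establishes a three-square lemma over $\Q(\beta)$, which we use to finish Theorem \ref{four} in Section \ref{roots} and to prove Theorem \ref{three} in Section \ref{primes}.

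\section{Background theory}\label{background}

Let $r_3(D)$ count the $\mathbf x\in\Z^3$ with $Q(\mathbf x)=D$. We have $r_3(D)\ll D^{1/2+\varepsilon}$ for all $D\geq1$. By theorems of Gauss and Siegel,
\begin{equation}\label{siegel}
r_3(D)\gg D^{1/2-\varepsilon}\qquad\text{whenever }D\not\equiv0,4,7\pmod 8.
\end{equation}
The following bound goes back to Venkov and Pall, and underlies Linnik's basic lemma. See \cite[Proposition 3.4]{ELMVgeo}.

\begin{theorem}[Binary forms as sums of three squares]\label{pall}
Let $a,b,c$ be integers with $a>0$ and $ac>b^2$, and let $f^2$ be the largest square dividing $\gcd(a,b,c)$. The number of $\mathbf x,\mathbf y\in\Z^3$ with $|\mathbf x|^2=a$, $\mathbf x\cdot\mathbf y=b$ and $|\mathbf y|^2=c$ is $O(f\max(a,c)^\varepsilon)$.
\end{theorem}

We also need a standard divisor bound.

\begin{lemma}[Norm equations]\label{divisor}
Let $F$ be $\Q$ or a real quadratic field, and let $t,\nu$ be totally positive integers of $F$. Then $x^2+ty^2=\nu$ has $O((\Nm_{F/\Q}\nu)^\varepsilon)$ solutions in integers of $F$, uniformly in $t$.
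\end{lemma}

\begin{proof}
The element $x+y\sqrt{-t}$ generates an ideal dividing $\nu$ in a field of degree at most four, and there are $O((\Nm_{F/\Q}\nu)^\varepsilon)$ such ideals. If two solutions generate the same ideal, their quotient is a unit all of whose conjugates have modulus one. It is therefore one of $O(1)$ roots of unity.
\end{proof}

Now let $K$ be a real quadratic field with adele ring $\A$, and let $\HH=\mathrm{SO}(Q)$ over $K$. We identify $\HH$ with the projective unit group of Hamilton's quaternions over $K$, acting by conjugation on pure quaternions. Write $\HH(\A)^+$ for the image of the adelic quaternions of norm one. The space $\mathcal X=\HH(K)\backslash\HH(\A)$ is compact.

Given a non-zero $\mathbf y\in K^3$ with stabiliser $\mathbf T$, and $g\in\HH(\A)$, the image of $\mathbf T(\A)g$ in $\mathcal X$ is called a \emph{homogeneous toral set}. It carries the probability measure induced by Haar measure on $\mathbf T(K)\backslash\mathbf T(\A)$. Its \emph{discriminant} is defined in \cite[\S4.2]{ELMV}. In our case, since $\HH$ is compact at both real places, the discriminant is comparable to
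\begin{equation}\label{disc}
\prod_{v\text{ finite}}|Q(\mathbf x_v)|_v^{-1},
\end{equation}
where $\mathbf x_v$ is a primitive integral vector over $K_v$ proportional to $g_v^{-1}\mathbf y$. The next result is a case of \cite[Theorem 4.6]{ELMV}, which combines the work of several authors extending \cite{Duke}.

\begin{theorem}[Duke's theorem over a number field]\label{duke}
Let $\mu_j$ be the measures attached to a sequence of homogeneous toral sets in $\mathcal X$ whose discriminants tend to infinity. Then every weak-$*$ limit of the $\mu_j$ is a probability measure invariant under $\HH(\A)^+$.
\end{theorem}

Finally, we record that $Q$ is equivalent over $\Z_p$ to
\begin{equation}\label{local}
-z^2+2xy\quad(p\text{ odd}),\qquad\qquad 3z^2+2(x^2+xy+y^2)\quad(p=2).
\end{equation}
For odd $p$, unimodular forms are classified by rank and determinant. For $p=2$, split off the vector $(1,1,1)$.

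\section{Four summands close to a rational}\label{close}

\begin{lemma}[Rational coefficients]\label{rational}
If $\beta>0$ is rational but not an integer, then $G(\beta)\leq4$.
\end{lemma}

\begin{proof}
Write $\beta=r/q$ in lowest terms, so that $q\geq2$, and take integers $s\geq1$ and $t$ with $rs-qt=1$. The values of $n\lfloor\beta n\rfloor$ at $n=qx$ and $n=qx+s$ are $qrx^2$ and
\[
F(x)=(qx+s)(rx+t)=qrx^2+hx+st,
\]
where $h=2qt+1=2rs-1$ is coprime to $2qr$. Choose $0\leq x<qr$ such that $R=(N-F(x))/qr$ is an integer. Replacing $x$ by $x+2qr$ changes $R$ by $2$ modulo $4$, so we may arrange that $R\equiv1,2\pmod4$. As $N$ is large, $R$ is positive, and hence a sum of three squares.
\end{proof}

From now on $\beta$ is irrational. We call $N$ \emph{major} if there are integers $q,r$ with
\begin{equation}\label{major}
1\leq q\leq N^{1/10},\qquad|q\beta-r|\leq N^{-2/5},
\end{equation}
and \emph{minor} otherwise. For major $N$ we use a form of Cauchy's lemma (compare \cite{Nat}).

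\begin{lemma}[Four squares with prescribed sum]\label{cauchy}
Let $A,B$ be integers with $\Delta=4A-B^2>0$. Suppose that
\begin{equation}\label{parity}
A\text{ and }B\text{ are odd},\qquad\text{or}\qquad A\equiv2\ (\mathrm{mod}\ 4)\text{ and }B\text{ is even}.
\end{equation}
Then there are integers $x_1,\dots,x_4$ with $\sum x_i^2=A$ and $\sum x_i=B$.
\end{lemma}

\begin{proof}
We claim that $\Delta=y_1^2+y_2^2+y_3^2$, where the $y_i$ have equal parity and $4\mid B+\sum y_i$. In the first case $\Delta\equiv3\pmod8$ is a sum of three odd squares, and we adjust the sign of $y_1$. In the second case $\Delta/4\equiv1,2\pmod4$ equals some $\sum z_i^2$. Then $B/2+\sum z_i\equiv A\equiv0\pmod2$, so we take $y_i=2z_i$. The required $x_i$ are the four numbers $(B\pm y_1\pm y_2\pm y_3)/4$ with an even number of minus signs.
\end{proof}

\begin{lemma}[Major integers are represented]\label{majorlemma}
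If $N$ is large and major, then \eqref{waring} is soluble with $s=4$.
\end{lemma}

\begin{proof}
We may take $q$ and $r$ in \eqref{major} to be coprime. Since $\beta$ is irrational, $q$ is large when $N$ is, and $r\asymp q$. Put $\xi=q\beta-r$ and $X=\sqrt{N/(4\beta)}$. Choose an integer $j$ such that
\[
\frac13\leq\frac{\xi X+j}{q}\leq\frac23,\qquad\gcd(j,qr)=1,
\]
and such that $j\equiv N+1\pmod2$ if $qr$ is odd. By M\"obius inversion, the number of choices is at least $\varphi(qr)/(6r)-O(q^\varepsilon)$, which is positive. Note that
\begin{equation}\label{stable}
0<\frac{\xi x+j}{q}<1\qquad\text{whenever }x=X+O(N^{2/5}),
\end{equation}
as this quantity differs from its value at $X$ by $O(1/q)$.

Take integers $s,t$ with $rs-qt=j$, and put $h=qt+rs$. Then $\gcd(h,qr)=1$ and $h\equiv j\pmod2$. The equation
\begin{equation}\label{linear}
qrA+hB+4st=N
\end{equation}
therefore has integer solutions $(A,B)=(A_0+hl,B_0-qrl)$ with $l\in\Z$. Some of them satisfy \eqref{parity}, as follows.
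\begin{itemize}
\item If $qr$ is even, then $B$ has fixed parity and $A$ takes every value modulo $4$.
\item If $qr$ and $N$ are odd, then $A$ is always odd and $B$ takes both parities.
\item If $qr$ is odd and $N$ is even, then $A\equiv B\pmod2$ and both parities occur.
\end{itemize}
Condition \eqref{parity} depends only on $l$ modulo $4$. We may thus also require that $y=qB/4+s$ lies in $(X-q^2r,X]$.

With $\Delta=4A-B^2$, equation \eqref{linear} rearranges to
\[
\frac{qr\Delta}{4}=N-4y\,\frac{ry-j}{q}=4\beta(X^2-y^2)+4y\,\frac{\xi y+j}{q}.
\]
Since $q^2r\ll N^{3/10}$, it follows from \eqref{stable} that $0<\Delta\ll q\sqrt N$. Take $x_i$ as in Lemma \ref{cauchy}, and put $n_i=qx_i+s$ and $m_i=rx_i+t$. Then $\sum n_im_i=N$ by \eqref{linear}, and
\[
\sum_i(n_i-y)^2=q^2\Delta/4\ll N^{4/5}.
\]
Hence $n_i=X+O(N^{2/5})$ is positive, and $\beta n_i-m_i=(\xi n_i+j)/q$ lies in $(0,1)$ by \eqref{stable}.
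\end{proof}

\section{Four summands far from rationals}\label{far}

In this section $\beta^2$ is irrational, $N$ is minor, and $\delta=N^{-1/20}$. For $x>0$ we write $\rho(x)=(\beta x-N)/\sqrt x$.

\begin{lemma}[Choice of Gram matrix]\label{gram}
There are positive integers $a\equiv1\pmod4$ and $c\equiv2\pmod4$ such that
\[
\frac14\leq\rho(a)\leq\frac12,\qquad\delta^2\leq c-\frac{N^2}{a}\leq2\delta^2.
\]
\end{lemma}

\begin{proof}
The set $I=\{x>0:1/4\leq\rho(x)\leq1/2\}$ is an interval of length $\asymp\sqrt N$, on which $x\asymp N$ and $\rho'(x)\asymp N^{-1/2}$. Let $L=100\delta^{-2}$. By Dirichlet's theorem there are coprime $q,r$ with $1\leq q\leq L$ and $|q\beta^2-r|\leq1/L$. Consider
\[
\psi(x)=\frac{N^2}{x}+\frac{rx}{q}=\rho(x)^2-\Big(\beta^2-\frac rq\Big)x+2\beta N.
\]

We claim that the interval $\psi(I)$ has length at least $4/q$. Since $\psi''\asymp1/N$ on $I$, its length is at least some $c_0=c_0(\beta)>0$. This suffices if $q\geq4/c_0$. Otherwise $q$ is bounded, so $|\beta^2-r/q|\gg1$ by irrationality, and the length is $\gg\sqrt N$.

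As $\gcd(q,r)=1$, the claim provides $x_0\in I$ and $j\in\Z$ with
\[
\psi(x_0)\equiv2-\frac32\delta^2+\frac{r(1+4j)}{q}\pmod4.
\]
Choose an integer $a\in I$ with $a\equiv1+4j\pmod{4q}$ and $|a-x_0|\leq4q$. Then
\[
|\psi(a)-\psi(x_0)|\leq4/L+O(LN^{-1/2})\leq\delta^2/2.
\]
Thus $N^2/a=\psi(a)-ra/q$ lies in $[2-2\delta^2,2-\delta^2]$ modulo $4$, as required.
\end{proof}

Fix these $a$ and $c$, and put $D=ac-N^2$. Then $a,c\asymp N$, while $D\asymp N^{9/10}$ and $D\equiv1,2\pmod4$. Let
\[
\mathcal R=\{(\mathbf n,\mathbf m)\in\Z^4\times\Z^4:|\mathbf n|^2=a,\ \mathbf n\cdot\mathbf m=N,\ |\mathbf m|^2=c\}.
\]
For a pair in $\mathcal R$, the vector $\mathbf w=\mathbf m-(N/a)\mathbf n$ has $|\mathbf w|^2=c-N^2/a$. Consequently
\begin{equation}\label{parallel}
\mathbf u=\beta\mathbf n-\mathbf m=\rho(a)\frac{\mathbf n}{\sqrt a}-\mathbf w,\qquad|\mathbf w|\leq2\delta,\qquad|\mathbf u|<1.
\end{equation}

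The size of $\mathcal R$ was determined by Pall and Taussky \cite{PT}. We include the short proof of the lower bound that we need.

\begin{lemma}[There are many pairs]\label{many}
We have $|\mathcal R|\geq r_3(D)\gg N^{9/20-\varepsilon}$.
\end{lemma}

\begin{proof}
Let $z$ be a quaternion with integer coordinates whose norm is divisible by an odd prime $p$. By factorisation in the Hurwitz order, $z=\pi z_1$ with $\pi$ of norm $p$. After multiplying $\pi$ on the right by a unit, we may assume that it has integer coordinates. The coordinates of $z_1=\bar\pi z/p$ then lie in $\frac12\Z\cap\frac1p\Z=\Z$.

There are $r_3(D)$ quaternions $z$ with integer coordinates, real part $N$ and norm $N^2+D=ac$. As $a$ is odd, repeating the above step writes each of them as $z=\mathbf n\bar{\mathbf m}$, where $\mathbf n$ and $\mathbf m$ have integer coordinates and norms $a$ and $c$. The real part of this product is $\mathbf n\cdot\mathbf m$. So we obtain $r_3(D)$ distinct elements of $\mathcal R$, and \eqref{siegel} completes the proof.
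\end{proof}

\begin{lemma}[Few pairs have a small coordinate]\label{few}
The number of $(\mathbf n,\mathbf m)\in\mathcal R$ with $|n_1|\leq8\delta\sqrt a$ is $O(N^{2/5+\varepsilon})$.
\end{lemma}

\begin{proof}
Write $\mathbf n=(s,\mathbf x)$ and $\mathbf m=(t,\mathbf y)$ with $\mathbf x,\mathbf y\in\Z^3$. By \eqref{parallel}, the point $(s,t)$ lies in the parallelogram
\[
\mathcal P=\{(s,t)\in\R^2:|s|\leq8\delta\sqrt a,\ |\beta s-t|\leq6\delta\}.
\]
The Gram matrix of $\mathbf x,\mathbf y$ has entries $a-s^2$, $N-st$ and $c-t^2$. Its determinant is
\[
D_1=D-(cs^2-2Nst+at^2),
\]
and $0\leq D_1\leq D$.

We first count pairs with $D_1>0$. Let $f^2$ be the largest square dividing the three entries. Reducing $ac-N^2$ modulo $f^2$ shows that $f^2\mid D$, so there are $O(N^\varepsilon)$ possibilities for $f$. Also $f^4\mid D_1$, so $f\leq N^{1/4}$. Fix $f$. For any prime $p$, a congruence $s^2\equiv s_0^2\pmod{p^{2e}}$ implies $s\equiv\pm s_0\pmod{p^e}$. Since $s^2\equiv a$ and $t^2\equiv c\pmod{f^2}$, the point $(s,t)$ lies in one of $O(N^\varepsilon)$ cosets of $f\Z^2$.

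Let $\lambda_1\leq\lambda_2$ be the successive minima of $\mathcal P$ with respect to $\Z^2$. As $N$ is minor, every non-zero $(q,r)\in\Z^2$ has $|q|>N^{1/10}$ or $|q\beta-r|>N^{-2/5}$. This and Minkowski's second theorem give
\[
\frac1{\lambda_1}\ll\delta N^{2/5},\qquad\frac1{\lambda_1\lambda_2}\ll\operatorname{area}(\mathcal P)\ll N^{2/5}.
\]
The number of points of $\mathcal P$ in one coset is at most $|2\mathcal P\cap f\Z^2|$, which is
\[
\ll\Big(1+\frac1{f\lambda_1}\Big)\Big(1+\frac1{f\lambda_2}\Big)\ll1+\frac{N^{2/5}}f.
\]
By Theorem \ref{pall}, each point accounts for $O(fN^\varepsilon)$ pairs. The total contribution of $D_1>0$ is therefore $O(N^{2/5+\varepsilon})$.

Now suppose that $D_1=0$. Then $(at-Ns)^2+Ds^2=aD$, so Lemma \ref{divisor} leaves $O(N^\varepsilon)$ possibilities for $(s,t)$. Fix one. The vector $\mathbf x$ is non-zero and $\mathbf y$ is proportional to it. Hence $\mathbf x=q\mathbf z$ and $\mathbf y=r\mathbf z$, where $\mathbf z\in\Z^3$, $q\geq1$ and $\gcd(q,r)=1$. The Gram matrix determines $q$, $r$ and $|\mathbf z|$. Moreover,
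\[
q|\mathbf z|\leq\sqrt a,\qquad|q\beta-r|\,|\mathbf z|\leq|\mathbf u|<1.
\]
Since \eqref{major} fails, one of these inequalities gives $|\mathbf z|\ll N^{2/5}$. There are thus $r_3(|\mathbf z|^2)\ll N^{2/5+\varepsilon}$ choices for $\mathbf z$.
\end{proof}

\begin{lemma}[Minor integers are represented]\label{minorlemma}
If $\beta^2$ is irrational, and $N$ is large and minor, then \eqref{waring} is soluble with $s=4$.
\end{lemma}

\begin{proof}
Lemma \ref{few} applies equally to each coordinate. Since $2/5<9/20$, Lemma \ref{many} leaves a pair in $\mathcal R$ with $|n_i|>8\delta\sqrt a$ for all $i$. Then $\rho(a)|n_i|/\sqrt a>2\delta$, so \eqref{parallel} implies \eqref{goal}.
\end{proof}

\section{Equidistribution over $\Q(\beta)$}\label{equid}

For the rest of the paper, $\beta$ is irrational and $\beta^2$ is rational. Put $K=\Q(\beta)$, $\Lambda=\Z+\Z\beta$ and $\Lambda_p=\Lambda\otimes\Z_p$. To solve \eqref{waring} it suffices to find $\alpha_1,\dots,\alpha_s\in\Lambda$ with
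\begin{equation}\label{fieldgoal}
\sum_i\alpha_i^2\in\Q+2\beta N,\qquad\alpha_i>0,\qquad-1<\alpha_i'<0.
\end{equation}
Indeed, if $\alpha_i=m_i+\beta n_i$, then the inequalities give $n_i>0$ and $m_i=\lfloor\beta n_i\rfloor$, while \eqref{identity} gives $\sum n_im_i=N$.

Let $U_p$ be the stabiliser of $\Lambda_p^3$ in $\HH(K_p)$. Then $U=\prod_pU_p$ is a compact open subgroup of the finite adelic points of $\HH$. Let $\theta$ denote the spinor norm, that is, the quaternion norm modulo squares. Write $(\cdot,\cdot)_p$ for the product of the Hilbert symbols at the places of $K$ above $p$. We call a totally positive $\nu\in K$ \emph{exceptional} if
\[
(\theta(u),-\nu)_p=1\qquad\text{for all primes }p\text{ and all }u\in U_p.
\]
The next lemma is a local-to-global principle of the kind proved over $\Q$ by Duke and Schulze-Pillot \cite{DSP}. The treatment of the spinor norm in its proof is standard (compare \cite[\S3]{Kha}).

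\begin{lemma}[Three squares in a prescribed direction]\label{ternary}
Let $\nu_1,\nu_2,\dots$ be totally positive elements of $K$. Suppose that for all $j$ and $p$ there is $\mathbf x_{j,p}\in\Lambda_p^3$ with $Q(\mathbf x_{j,p})=\nu_j$. Assume one of the following.
\begin{enumerate}
\item[(i)] The fields $K(\sqrt{-\nu_j})$ are distinct.
\item[(ii)] No $\nu_j$ is exceptional, and $\Nm\nu_j\to\infty$. Moreover, $\mathbf x_{j,p}$ is primitive for odd $p$, and one of $\mathbf x_{j,2}$ and $\mathbf x_{j,2}/2$ is primitive.
\end{enumerate}
Then for every $\eta>0$ there are an index $j$ and $\alpha_1,\alpha_2,\alpha_3\in\Lambda$ such that $\sum\alpha_i^2=\nu_j$ and
\[
\bigg|\frac{\alpha_i}{\sqrt{\nu_j}}-\frac1{\sqrt3}\bigg|<\eta,\qquad
\bigg|\frac{\alpha_i'}{\sqrt{\nu_j'}}+\frac1{\sqrt3}\bigg|<\eta\qquad(i=1,2,3).
\]
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem, $\nu_j=Q(\mathbf y_j)$ for some $\mathbf y_j\in K^3$. For all but finitely many $p$, this vector is primitive and lies in $\Lambda_p^3$, and at these primes we replace $\mathbf x_{j,p}$ by $\mathbf y_j$. By Witt's theorem there is $g_j\in\HH(\A)$ such that $g_j^{-1}\mathbf y_j$ has component $\mathbf x_{j,p}$ at each $p$, and components
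\[
\sqrt{\nu_j/3}\,(1,1,1)\qquad\text{and}\qquad-\sqrt{\nu_j'/3}\,(1,1,1)
\]
at the two real places. Let $\mathbf T_j$ be the stabiliser of $\mathbf y_j$, and let $\mu_j$ be the measure on the toral set defined by $\mathbf y_j$ and $g_j$.

The discriminants tend to infinity. In case (ii), the product \eqref{disc} is $\asymp\Nm\nu_j$. In case (i), it is at least the product of the norms of the odd primes of $K$ that ramify in $K(\sqrt{-\nu_j})$, and only finitely many quadratic extensions are unramified outside a given finite set. Pass to a subsequence along which $\mu_j\to\mu$, and along which the fields are either all distinct or all equal. By Theorem \ref{duke}, the probability measure $\mu$ is $\HH(\A)^+$-invariant.

The spinor norm induces a continuous map $\theta$ from $\mathcal X$ to the compact group $C=\A^\times/K^\times\A^{\times2}$. Its fibres are the $\HH(\A)^+$-orbits, because every totally positive element of $K$ is a quaternion norm. The subgroup $\theta(U)$ is open in $C$. Let $\chi_j$ be the quadratic character of $C$ attached to $K(\sqrt{-\nu_j})$. On $\mathbf T_j$ the map $\theta$ is the norm from this field. By class field theory, $\theta_*\mu_j$ is therefore Haar measure on a coset of $\ker\chi_j$.

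If the fields are distinct, each non-trivial character of $C$ has integral zero against $\theta_*\mu_j$ for large $j$, so $\theta_*\mu$ is Haar measure on $C$. If they are equal, we are in case (ii), and $\theta_*\mu$ is invariant under the common kernel of the $\chi_j$. As $\nu_j$ is not exceptional, $\theta(U)$ meets both cosets of this kernel. In either event $\theta_*\mu(\theta(U))>0$.

Let $W$ be a small open neighbourhood of the identity in $\HH(K\otimes\R)$, and let $\Omega$ be the image of $W\times U$ in $\mathcal X$. The compact set $\theta^{-1}(\theta(U))$ is covered by $\HH(\A)^+$-translates of the open set $\Omega$. Hence $\mu(\Omega)>0$, and so $\mu_j(\Omega)>0$ for some $j$. Thus $\gamma tg_j\in W\times U$ for some $\gamma\in\HH(K)$ and $t\in\mathbf T_j(\A)$. The vector
\[
(\alpha_1,\alpha_2,\alpha_3)=\gamma\mathbf y_j=(\gamma tg_j)\,g_j^{-1}\mathbf y_j
\]
lies in $K^3$ and in every $\Lambda_p^3$, and hence in $\Lambda^3$. It satisfies the stated inequalities if $W$ is small enough in terms of $\eta$.
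\end{proof}

\section{Square roots of rationals}\label{roots}

\begin{lemma}[Four summands for square roots]\label{rootlemma}
If $\beta>0$ is irrational and $\beta^2\in\Q$, then $G(\beta)\leq4$.
\end{lemma}

\begin{proof}
Let $d$ be the denominator of $\beta^2$, and fix a small $\eta>0$. By the Chinese remainder theorem there is an integer $a$ with
\[
(a-3)\beta^2\in4\Z_2,\qquad(a+1)\beta^2\in\Z_p\quad\text{for all odd }p.
\]
Given a large $N$, choose $c\in\Z$ so that $\nu=a\beta^2+c+2\beta N$ satisfies
\[
1/2\leq\nu'<7/2,\qquad c+N^2\equiv2\text{ or }3\pmod4.
\]
This is possible since the first condition allows three consecutive values of $c$. Note that $\nu\asymp N$.

Consider the elements $\alpha=m+\beta n\in\Lambda$ with $4d\mid n$, $m\equiv c+N^2\pmod2$, and
\begin{equation}\label{fourth}
\Big|\frac{\alpha}{\sqrt\nu}-\frac12\Big|<\eta,\qquad\Big|\frac{\alpha'}{\sqrt{\nu'}}+\frac12\Big|<\eta.
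\end{equation}
The multiples of $4d\beta$ visit every interval of length $\eta$ in $\R/2\Z$ with gaps bounded in terms of $\beta$ and $\eta$. As $\alpha=2\beta n+\alpha'$, there are $\gg_\eta\sqrt N$ such elements.

For each of them, $\nu-\alpha^2$ is totally positive. It equals $a\beta^2+c_1+2\beta N_1$, where $c_1=c-m^2-\beta^2n^2$ and $N_1=N-mn$ are integers with $c_1+N_1^2\equiv2\pmod4$. We claim that it is a value of $Q$ on every $\Lambda_p^3$, and use the coordinates \eqref{local} with $x=1$. For odd $p$, take $z=\beta-N_1$. Then
\[
\nu-\alpha^2+z^2=(a+1)\beta^2+c_1+N_1^2\in\Z_p,
\]
and we may solve for $y$. For $p=2$, take $z=\beta+N_1/3$. Then
\[
\nu-\alpha^2-3z^2=(a-3)\beta^2+c_1-N_1^2/3\in2+4\Z_2,
\]
and $1+y+y^2$ takes every odd value in $\Z_2$ by Hensel's lemma. This proves the claim.

Next, fix a totally positive $t\in\OO$. If $K(\sqrt{-(\nu-\alpha^2)})=K(\sqrt{-t})$, then $\nu-\alpha^2=ty^2$ for some $y\in K$, and so
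\[
(dt\alpha)^2+t(dty)^2=d^2t^2\nu.
\]
Here $d\Lambda\subseteq\OO$, and $dty\in\OO$ because its square is $td^2(\nu-\alpha^2)$. Since $\Nm\nu\ll N$, Lemma \ref{divisor} shows that this happens for only $O_t(N^\varepsilon)$ values of $\alpha$. For large $N$ we can therefore choose $\alpha$ to avoid any given finite list of fields.

Suppose that infinitely many $N$ are not represented with $s=4$. By the above, we can select a sequence of them, together with elements $\alpha$, such that the numbers $\nu-\alpha^2$ satisfy case (i) of Lemma \ref{ternary}. For one of these $N$, that lemma and \eqref{fourth} give $\nu=\alpha_1^2+\dots+\alpha_4^2$, where $\alpha_4=\alpha$ and
\[
\alpha_i=\sqrt\nu\,\big(\tfrac12+O(\eta)\big),\qquad\alpha_i'=-\sqrt{\nu'}\,\big(\tfrac12+O(\eta)\big).
\]
As $\nu'<7/2$, these satisfy \eqref{fieldgoal} when $\eta$ is small. This is a contradiction.
\end{proof}

Theorem \ref{four} now follows. Lemma \ref{rational} covers rational $\beta$, Lemmas \ref{majorlemma} and \ref{minorlemma} cover irrational $\beta^2$, and Lemma \ref{rootlemma} covers the remaining case.

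\section{Square roots of primes}\label{primes}

Let $\beta=\sqrt k$ with $k$ prime, so that $\Lambda=\Z[\sqrt k]$. We have $n\lfloor\beta n\rfloor\geq n^2$, and only $(\pi/8+o(1))X$ pairs $0\leq n_1\leq n_2$ satisfy $n_1^2+n_2^2\leq X$. Hence $G(\sqrt k)\geq3$. In view of Theorem \ref{four}, it remains to decide whether three summands suffice.

\subsection{An obstruction}

\begin{lemma}[Three summands may fail]\label{obstruction}
If $k\equiv1\pmod8$, then \eqref{waring} with $s=3$ is insoluble for infinitely many $N$.
\end{lemma}

\begin{proof}
A suitable power of a solution of Pell's equation gives $\zeta\in1+128\Lambda$ with $\zeta>1$ and $\Nm\zeta=1$. For large $l$, define integers $M$ and $N$ by
\[
M+2N\sqrt k=(110+128\sqrt k)\,\zeta^l.
\]
Then $M\equiv110$ and $2N\equiv0\pmod{128}$. Taking conjugates shows that
\[
0<2N\sqrt k-M\ll1/N.
\]

Suppose that \eqref{waring} holds with $s=3$. Put $m_i=\lfloor n_i\sqrt k\rfloor$, $u_i=n_i\sqrt k-m_i$ and $M_1=\sum(m_i^2+kn_i^2)$. Then $M_1-2N\sqrt k=\sum u_i^2$ lies in $[0,3)$, so $M_1-M\in\{1,2,3\}$.

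Since $k\equiv1\pmod8$, there is $\kappa\in\Z_2$ with $\kappa^2=k$, and
\[
\sum_i(m_i+\kappa n_i)^2=M_1+2N\kappa\equiv M_1\pmod{128}.
\]
Neither $111$, which is $7$ modulo $8$, nor $112=4^2\cdot7$ is a sum of three squares modulo $128$. Hence $M_1=M+3$, which gives $\sum(1-u_i^2)\ll1/N$. In particular $1-u_1\ll1/N$. But then
\[
0<(m_1+1)^2-kn_1^2=(1-u_1)(m_1+1+n_1\sqrt k)\ll N^{-1/2},
\]
which is impossible for an integer.
\end{proof}

\subsection{Three summands}
Assume now that $k\not\equiv1\pmod8$. We check the hypotheses of Lemma \ref{ternary}(ii).

\begin{lemma}[Local solubility]\label{localthree}
Let $\nu=M+2N\sqrt k$ with $M,N\in\Z$. If $k\equiv5\pmod8$, assume that $M+2N\not\equiv3\pmod4$. Then for each $p$ there is $\mathbf x\in\Lambda_p^3$ with $Q(\mathbf x)=\nu$, such that either $\mathbf x$ is primitive, or $p=2$ and $\mathbf x/2$ is primitive.
\end{lemma}

\begin{proof}
We use the coordinates \eqref{local}. For odd $p$, take $(x,y,z)=(1,\nu/2,0)$.

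The ring $\Lambda_2$ is complete and local, with residue field of order $2$. By Hensel's lemma, each of its units has the form $1+y+y^2$. It therefore suffices to find $z\in\Lambda_2$ for which $w(z)=(\nu-3z^2)/2$ is a unit of $\Lambda_2$. Observe that
\[
w(M)=(M-3M^2)/2+N\sqrt k\in\Lambda.
\]
If $k=2$ put $\pi=\sqrt2$, and if $k\equiv3\pmod4$ put $\pi=1+\sqrt k$. In both cases $\pi^2/2$ is a unit, and hence so is $w(M)-w(M+\pi)=3(M\pi+\pi^2/2)$. Thus one of $w(M)$ and $w(M+\pi)$ is a unit.

If $k\equiv5\pmod8$, then $w(M)$ is a unit when $M+2N\equiv1,2\pmod4$. In the remaining case $4\mid M+2N$, and so $\nu\in4\OO$. The ring $\OO_2$ is unramified with residue field of order $4$. We can thus choose $z\in\OO_2$ with $3z^2\equiv\nu/4\pmod2$. Also $\OO_2$ contains a primitive cube root of unity, so $x^2+xy+y^2$ is equivalent to $xy$ over $\OO_2$. It follows that $\nu/4$ is primitively represented over $\OO_2$. Doubling this representation finishes the proof, because $2\OO_2\subseteq\Lambda_2$.
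\end{proof}

\begin{lemma}[Exceptional elements are squares]\label{exceptional}
If a totally positive $\nu\in K$ is exceptional, then $\nu$ is a square in $K$ and $k\not\equiv5\pmod8$.
\end{lemma}

\begin{proof}
Conjugation by a pure quaternion $\mathbf x$ is the map $\mathbf y\mapsto2(\mathbf x\cdot\mathbf y)\mathbf x/Q(\mathbf x)-\mathbf y$, which has spinor norm $Q(\mathbf x)$. As $\nu$ is exceptional, it follows that
\begin{equation}\label{symbol}
(Q(\mathbf x),-\nu)_p=1\qquad\text{if }\mathbf x\in\Lambda_p^3\text{ and }Q(\mathbf x)\in\Lambda_p^\times\cup2\Lambda_p^\times.
\end{equation}
For odd $p$, every unit of $\Lambda_p=\OO_p$ is a value of $Q$. Hence $\nu$ has even valuation at every odd prime of $K$, and $\Nm\nu$ is a rational square or twice one.

Let $[\cdot,\cdot]$ be the Hilbert symbol of $\Q_2$. We use the projection formula $(b,\lambda)_2=[b,\Nm\lambda]$, valid for $b\in\Q_2^\times$ and $\lambda\in K_2^\times$. Taking $\mathbf x=(1,1,1)$ in \eqref{symbol} gives $[3,\Nm\nu]=1$. Since $[3,2]=-1$, we have $\Nm\nu=b^2$ for a positive rational $b$. The identity
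\[
(\nu+b)^2=\nu(\nu+\nu'+2b)
\]
now shows that $\nu\in\ell K^{\times2}$ for some positive squarefree integer $\ell$, which we may take coprime to $k$. Odd primes other than $k$ are unramified in $K$, so they cannot divide $\ell$. Thus $\ell=1$, or $\ell=2$ and $k$ is odd.

For odd $k$, the element $Q(1+\sqrt k,1,0)$ has norm $k^2+4\equiv5\pmod8$. Since $[-2,5]=-1$, condition \eqref{symbol} excludes $\ell=2$. Finally, if $k\equiv5\pmod8$, then $Q(1+\sqrt k,1,1)=2\lambda$, where $\lambda=(k+3)/2+\sqrt k$ has norm congruent to $3$ modulo $4$. So $[-1,\Nm(2\lambda)]=-1$, which excludes $\ell=1$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemma \ref{obstruction} and the remarks before it, we need only show that $G(\sqrt k)\leq3$ when $k\not\equiv1\pmod8$. For large $N$, there are two consecutive integers $M$ for which $\nu=M+2N\sqrt k$ satisfies $1/2<\nu'\leq5/2$. Both values of $\nu$ are totally positive, with $\Nm\nu\asymp N$. We claim that one of them meets the hypothesis of Lemma \ref{localthree} and is not exceptional.

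If $k\equiv5\pmod8$, then neither is exceptional by Lemma \ref{exceptional}, and at most one has $M+2N\equiv3\pmod4$. For the other $k$, Lemma \ref{localthree} applies to both. If both were exceptional, they would equal $x^2$ and $y^2=x^2+1$ for positive $x,y\in\OO$ with bounded conjugates. Then $y+x$ would be a unit, and
\[
y+x=|y'+x'|^{-1}=|y'-x'|\ll1,
\]
which is false for large $N$. This proves the claim.

Suppose that infinitely many $N$ are not represented with $s=3$. The corresponding elements $\nu$ satisfy case (ii) of Lemma \ref{ternary}. Since $\sqrt{\nu'/3}\leq\sqrt{5/6}<1$, that lemma with $\eta$ small gives a solution of \eqref{fieldgoal} for one of these $N$. This contradiction completes the proof.
\end{proof}

\end{document}
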